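\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Opw}{\Op^{\mathrm w}}

\title{\Large Lyapunov exponents and the sharp Ehrenfest time\\ of spectrally truncated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

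\begin{document}
\maketitle

\begin{abstract}
On a closed Riemannian manifold, observables truncated at frequency $\lambda$ commute as $\lambda\to\infty$, even after one of them has evolved for a fixed time. We determine how long this lasts, with no assumption on the metric. Measured by the truncated noncommutative integral, commutativity holds up to time $\chi^{-1}\log\lambda$ and fails just afterwards, where $\chi$ is the largest Lyapunov exponent of the Liouville measure. In particular, it fails at a logarithmic time if and only if the geodesic flow has positive Liouville entropy. For ergodic flows we compute the commutators past the threshold: the part of an observable that stays classical is exactly its average along the fastest unstable manifolds. On hyperbolic manifolds we also prove a Szeg\H{o} limit theorem at the threshold itself, in which the limit is a Rieffel deformation.
\end{abstract}

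In noncommutative geometry, the geodesic flow of a spectral triple is the group of automorphisms $\sigma_t(A)=e^{it|D|}Ae^{-it|D|}$. For the Dirac operator of a closed manifold $M$, Connes showed that the operators $\sigma_t(f)$, $f\in C^\infty(M)$, generate a \emph{commutative} algebra modulo compact operators, namely $C(S^*M)$~\cite{Con95}. At finite resolution one only has the range of the spectral projection $P_\lambda:=1_{[0,\lambda]}(|D|)$ to work with~\cite{CS21}. Hekkelman and McDonald~\cite{HM24} showed that the states
\begin{equation}\label{eq:tau}
\tau_\lambda(X):=\frac{\Tr(P_\lambda XP_\lambda)}{\Tr(P_\lambda)}
\end{equation}
approximate Connes' integral, and used this to bring Szeg\H{o} limit theorems and quantum ergodicity into noncommutative geometry.

In those results $\lambda$ tends to infinity before $t$ does. This leaves open for how long a given truncation sees the classical geodesic flow, which is the problem of the \emph{Ehrenfest time} in quantum chaos. A formulation which refers to no symbol calculus is to ask for the number
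\[
s_E:=\sup\Big\{s\geq 0\;:\;\lim_{\lambda\to\infty}\ \sup_{0\leq t\leq s\log\lambda}\tau_\lambda\big(|[A,\sigma_t(B)]|^2\big)=0\ \text{ for all observables }A,B\Big\}.
\]
Here $|X|^2=X^*X$, and observables are zero-order pseudodifferential operators with scalar principal symbol. Physicists call this quantity an out-of-time-order commutator, and have long predicted that it becomes large at a time set by a Lyapunov exponent~\cite{LO69,BZ78,RUR18}. We will prove that on \emph{every} closed Riemannian manifold
\begin{equation}\label{eq:main}
s_E=\frac1\chi,
\end{equation}
where $\chi$ is the essential supremum, for the Liouville measure, of the top Lyapunov exponent of the geodesic flow (Theorems~\ref{T:Before} and~\ref{T:After}, Corollary~\ref{C:Ehrenfest}). The same law holds on each invariant set of positive measure, with the exponent of that set. It therefore also covers systems in which regular and chaotic regions coexist.

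We can moreover say what happens past the threshold. Suppose that the flow is ergodic with $\chi>0$, and let $\chi'\geq0$ be the next Lyapunov exponent. Let $A_1,\dots,A_J$ have nonnegative symbols with $\sum_j a_j^2=1$ and supports of diameter at most $\delta$. For $t=s\log\lambda$ with $1/\chi<s<4/(3\chi+\chi')$, Theorem~\ref{T:After} gives
\begin{equation}\label{eq:exact}
\sum_j\tau_\lambda\big(|[A_j,\sigma_t(B)]|^2\big)\longrightarrow 2\,\|b-\Pi b\|_{L_2(S^*M)}^2
\end{equation}
as first $\lambda\to\infty$ and then $\delta\to0$. Here $b$ is the symbol of $B$, and $\Pi$ is the conditional expectation onto the functions that are constant on the fastest unstable manifolds. When these form an ergodic lamination, the sum jumps at $s=1/\chi$ from zero to its largest possible value.

Earlier general results bound the Ehrenfest time from below. Long-time versions of Egorov's theorem~\cite{BGP99,BR02} give $s_E\geq1/\Lambda$, where $\Lambda\geq\chi$ is the largest expansion rate over \emph{all} orbits, see~\cite{AN07}. Orbit-dependent Ehrenfest times were used on Anosov surfaces in~\cite{Riv10,DJN22}. In the other direction, wave packets are known to delocalise in logarithmic time for toral automorphisms and near hyperbolic fixed points~\cite{BD00,DR03}. That effect is still explained by classical transport. To our knowledge, the failure of commutativity has not been proved for general metrics, and neither inequality in~\eqref{eq:main} was known in this generality.

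On a hyperbolic manifold we can also resolve the transition. At time $t=\log(\theta\lambda)$, the joint distribution of $A$ and $\sigma_t(B)$ is that of two elements of a Rieffel deformation~\cite{Rie93} of $C(F\times F)$, where $F$ is the frame bundle and the deformation is along the horospherical flows (Theorem~\ref{T:Szego}). In this sense the truncations of a commutative manifold converge to a noncommutative space. The result is a rigorous geometric counterpart of the shock wave description of scrambling by black holes~\cite{SS15}, in the algebraic form given by Penington and Tabor~\cite{PT25}.

The difficulty past the threshold is that no choice of the origin of time puts both $A$ and $\sigma_t(B)$ in a standard pseudodifferential calculus. In addition, the stable and unstable directions are only measurable. We place the origin at $t/2$ and show that, on most phase space boxes of side $\lambda^{-1/3}$, one operator acts as a function of position and the other as a function of momentum. Each box then carries a noncommutative torus, in which the commutator can be computed. The method stops at $s=4/(3\chi)$, and we make no claim about later times.

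Section~\ref{S:Prelim} fixes notation and recalls the results from Pesin theory that we use. Section~\ref{S:Orbits} contains two estimates on nearby orbits. We prove commutativity before the Ehrenfest time in Section~\ref{S:Before}, and reduce truncated integrals to small boxes in Section~\ref{S:Local}. Section~\ref{S:Leaves} relates local averages to unstable manifolds. These tools are combined in Section~\ref{S:After} to prove~\eqref{eq:main} and~\eqref{eq:exact}, and Section~\ref{S:Szego} treats hyperbolic manifolds.

\section{Preliminaries}\label{S:Prelim}
Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$, and $S$ a Hermitian vector bundle over $M$. Let $D$ be a self-adjoint operator of Dirac type on $S$, or the square root of the positive Laplacian on functions. We write $g_t$ for the Hamiltonian flow of $|\xi|$ on $T^*M\setminus0=S^*M\times(0,\infty)$. It is the geodesic flow on the first factor and the identity on the second. Distances are measured in a fixed embedding $S^*M\times(0,\infty)\subseteq\R^N\times\R$.

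\begin{defn}
An observable is a classical pseudodifferential operator $A$ on $S$ of order zero with scalar principal symbol $a\in C^\infty(S^*M)$. Functions on $S^*M$ are extended to $T^*M\setminus0$ homogeneously of degree zero. A partition of mesh $\delta$ is a finite family of observables $A_j$ with $a_j\geq0$ and $\sum_ja_j^2=1$, such that each $a_j$ has support of diameter at most $\delta$ in $S^*M$.
\end{defn}

Throughout, $Z\subseteq S^*M$ is a flow-invariant Borel set of positive Liouville measure, the main case being $Z=S^*M$. Put $\Omega:=Z\times(0,1]$, and let $\mu$ be the normalised symplectic volume on $\Omega$. For a function $b$ on $Z$, we write $\|b\|$ for its norm in $L_2(\mu)$.

We use the standard semiclassical calculus~\cite[Chapters~4, 11 and~14]{Zwo12} with $h=1/\lambda$. Write
\[
\langle X,Y\rangle_h:=\frac{(2\pi h)^d}{\rk S}\Tr(Y^*X),\qquad \|X\|_h^2:=\langle X,X\rangle_h,
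\]
so that the Weyl quantisation $\Opw$ is an isometry on $L_2(\R^{2d})$. On $M$ we set $\Op(f):=\sum_i\varphi_i\Opw(\rho_if)\varphi_i$, using a finite atlas with unitary trivialisations, a partition of unity $\rho_i$ on $M$, and cutoffs $\varphi_i$ equal to one near the support of $\rho_i$. Sections are identified with half-densities. Then $\|\Op(f)\|_h\leq C\|f\|_{L_2}$ for all $f\in L_2(T^*M)$.

\begin{defn}
Let $K:=\Op(1_\Omega)$. The truncated integral over $Z$ is
\[
\tau^Z_\lambda(X):=\frac{\langle XK,K\rangle_h}{\vol(\Omega)},\qquad X\in B(L_2(S)).
\]
\end{defn}

If $Z=S^*M$, the functional calculus and Weyl's law give $\|K-P_\lambda\|_h\to0$. In that case $\tau^Z_\lambda$ agrees with~\eqref{eq:tau} up to $o(1)$, uniformly on bounded sets of operators.

Fix an open set $U\subseteq M$ of full measure with coordinates and a unitary trivialisation of $S$, such as the complement of a cut locus. Sums and convolutions in phase space always refer to the induced coordinates $T^*U\subseteq\R^{2d}$. We fix a smooth even probability density $m$ supported in the unit ball of $\R^{2d}$, and put $m_r:=r^{-2d}m(\cdot/r)$.

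At almost every $z$ the Lyapunov exponents of $g_t$ are $\pm\chi_i(z)$, with $\chi_1(z)\geq\dots\geq\chi_d(z)=0$. We put
\[
\chi:=\esssup_{z\in Z}\chi_1(z).
\]

\begin{defn}
Given $\eps>0$, a Pesin set is a compact set $G\subseteq\Omega\cap T^*U$ on which the $\chi_i$ are continuous and at most $\chi$, together with a continuous family of linear symplectic maps $L_z:\R^d\times\R^d\to T_z(T^*M)$ and a constant $\ell$, such that
\begin{equation}\label{eq:Oseledets}
\ell^{-1}e^{-\eps|t|}\leq\frac{|Dg_t(z)L_z(x,y)|}{\big|(e^{t\chi_i(z)}x_i,\,e^{-t\chi_i(z)}y_i)_{i=1}^d\big|}\leq\ell e^{\eps|t|},\qquad z\in G,\ t\in\R,\ (x,y)\neq0.
\end{equation}
For $\gamma\geq0$, the slow space $V_\gamma(z)$ is the image under $L_z$ of $\{(x,y):x_i=0\text{ whenever }\chi_i(z)>\gamma\}$.
\end{defn}

By the theorems of Oseledets~\cite{Ose68} and Lusin, there are Pesin sets with $\mu(G)$ arbitrarily close to one. The maps $L_z$ can be taken symplectic because two Oseledets spaces are symplectically orthogonal unless their exponents sum to zero.

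For $\gamma>0$, let
\[
W_\gamma(z):=\Big\{z'\;:\;\limsup_{t\to\infty}\tfrac1t\log\dist(g_{-t}z,g_{-t}z')<-\gamma\Big\}.
\]
The following statement combines the unstable manifold theorem and the absolute continuity theorem, see~\cite{Pes76,Rue79,LY85} and~\cite[Chapter~8]{BP07}.

\begin{thm}[Pesin, Ruelle]\label{T:Pesin}
For almost every $z$, the leaf $W_\gamma(z)$ is an immersed submanifold tangent to the sum of the Oseledets spaces with exponent greater than $\gamma$, and it depends on $\gamma$ only through that space. There is a measurable partition whose element through almost every $z$ is a neighbourhood of $z$ in $W_\gamma(z)$. The conditional measures of $\mu$ on its elements are absolutely continuous with respect to leaf volume.
\end{thm}

Let $\Pi_\gamma$ be the conditional expectation of $L_2(Z)$ onto the functions that are constant on the leaves $W_\gamma$ after removal of a null set. If $\gamma<\chi$, then $\Pi_\gamma$ is not the identity. Otherwise a set of full measure would meet each leaf at most once, contradicting absolute continuity on $\{\chi_1>\gamma\}$.

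Suppose that the exponents are almost everywhere constant on $Z$, as they are when $Z$ is ergodic, and that $\chi>0$. We then write $\chi'\geq0$ for the largest exponent below $\chi$, and $\Pi:=\Pi_\gamma$ for any $\gamma\in(\chi',\chi)$.

\begin{nota}\label{N:Scales}
Fix $s>0$ with $s\chi<\frac43$, and $c>0$ so small that $s(\chi+c)<\frac43$. Pesin sets are taken with $\eps:=c/20$. Let $T=T(\lambda)$ satisfy $T/\log\lambda\to s/2$, and put
\[
\varrho:=e^{-(\chi+c)T},\qquad R:=\lambda^{-1/3}.
\]
There is then $\kappa<\frac23$ with $\varrho\geq\lambda^{-\kappa}$ for large $\lambda$, and in particular $R^2\leq\varrho$. All limits are taken as $\lambda\to\infty$ with the Pesin sets fixed.
\end{nota}

\section{Orbits near a Pesin set}\label{S:Orbits}
We write the proofs in this section as though $T$ were an integer. In general one uses $\lceil T\rceil$ steps of equal length. We compute in the ambient Euclidean space, and extend $g_{\pm1}$ to a neighbourhood of the relevant compact energy shell by composing with the nearest point projection. By~\eqref{eq:Oseledets}, a point $u$ of a Pesin set satisfies
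\begin{equation}\label{eq:Cocycle}
\|Dg_{n-j}(g_ju)\|\leq\ell^2e^{\eps(|n|+|j|)}e^{\chi|n-j|}.
\end{equation}

An arbitrary displacement of size $\varrho$ is still small at time $T$. The first lemma allows displacements as large as $\varrho^{1/2}$ in slow directions, even when those directions are taken from a neighbouring point.

\begin{lem}\label{L:Slow}
Let $G$ be a Pesin set, $\gamma\geq0$ and $C>0$. Uniformly over $z,u\in G$, $v\in V_\gamma(z)$ and $w\in\R^{2d}$ with
\[
|u-z|\leq C\varrho^{1/2},\qquad|v|\leq C\varrho^{1/2}e^{-\gamma T/2},\qquad|w|\leq C\varrho,
\]
we have $\sup_{0\leq t\leq T}\dist\big(g_t(u+v+w),g_tu\big)\to0$. The same holds for $g_{-t}$ if $x$ and $y$ are exchanged in the definition of $V_\gamma$.
\end{lem}
\begin{proof}
Write $u_n=g_nu$ and $z_n=g_nz$. Suppose that $y_0=e_0$ and
\[
y_{n+1}=Dg_1(u_n)y_n+O(|y_n|^2)+e_{n+1},\qquad 0\leq n<n_0\leq T,
\]
where $|e_n|\leq\varsigma e^{\chi n}$ and $\varsigma e^{\chi n_0+6\eps T}\leq1$. We claim that, for large $T$,
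\begin{equation}\label{eq:Stability}
|y_n|\leq\varsigma e^{\chi n+3\eps T},\qquad n\leq n_0.
\end{equation}
Indeed, if this holds for all $j<n$, then $|y_j|^2\leq\varsigma e^{\chi j}$. Summing the errors with~\eqref{eq:Cocycle} gives $|y_n|=O(Te^{2\eps T}\varsigma e^{\chi n})$, which closes the induction.

First apply~\eqref{eq:Stability} to $y_n=z_n-u_n$ with $n_0=\lfloor T/2\rfloor$. Together with~\eqref{eq:Oseledets} for $v_n:=Dg_n(z)v$, this gives
\[
|z_n-u_n|=O(\varrho^{1/2}e^{\chi n+3\eps T}),\qquad|v_n|=O(\varrho^{1/2}e^{\eps T}),\qquad n\leq T/2.
\]
Next put $y_n:=g_n(u+v+w)-u_n-1_{n\leq T/2}\,v_n$. Then $y_0=O(\varrho)$, and by Taylor's formula the recursion holds with
\[
|e_{n+1}|=O\big(|v_n|^2+|v_n||z_n-u_n|\big)=O(\varrho e^{\chi n+4\eps T}),\qquad n+1\leq T/2.
\]
At the step where $v_n$ is dropped the error is $O(\varrho^{1/2}e^{\eps T})$, and afterwards $e_n=0$. The hypotheses of~\eqref{eq:Stability} are therefore met with $n_0=T$ and $\varsigma=e^{-(\chi+c/2-2\eps)T}$. Hence $|y_n|\leq e^{-cT/4}$ for all $n\leq T$.
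\end{proof}

The second lemma goes in the opposite direction. Once a vector is expanded at more than half the maximal rate, the linear approximation is reliable up to a macroscopic distance.

\begin{lem}\label{L:Fast}
Let $G_0$ be a Pesin set and $\gamma\geq\chi/2+c$. There exists $\delta_0>0$ such that the following holds for large $T$, uniformly for $u$ in any compact subset of $T^*U$. If $g_{-T}u\in G_0$ and
\[
e^{\gamma T}|v|\leq|Dg_{-T}(u)v|\leq\delta_0,
\]
then $\dist\big(g_{-T}(u+v),g_{-T}u\big)\geq\frac12|Dg_{-T}(u)v|$.
\end{lem}
\begin{proof}
For $0\leq n\leq T$ put $u_n=g_{n-T}u$ and $v_n=Dg_{n-T}(u)v$, and let $\varsigma=|v_0|$. Consider a coordinate $\zeta$ of $L_{u_0}^{-1}v_0$, with Lyapunov exponent $\beta$. By~\eqref{eq:Oseledets} at times $0$ and $T$,
\[
|\zeta|\leq\ell\varsigma,\qquad|\zeta|e^{\beta T}\leq\ell\varsigma e^{(\eps-\gamma)T}.
\]
Taking geometric means gives $|\zeta|e^{\beta n}\leq\ell\varsigma e^{(\eps-\gamma)n}$. Hence $|v_n|\leq C\varsigma e^{-\gamma'n}$, where $\gamma':=\gamma-2\eps$.

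The errors $e_n:=g_{n-T}(u+v)-u_n-v_n$ satisfy $|e_T|=O(|v|^2)\leq\varsigma^2e^{-2\gamma'T}$ for large $T$, and
\[
e_{n-1}=Dg_{-1}(u_n)e_n+O(|v_n|^2+|e_n|^2).
\]
Suppose that $|e_n|\leq\varsigma e^{-\gamma'n}$ for all $n>j$. Since $2\gamma'>\chi+2\eps$, the bound~\eqref{eq:Cocycle} at $u_0$ gives
\[
|e_j|\leq C\varsigma^2\sum_{n\geq j}e^{\chi(n-j)+2\eps n-2\gamma'n}\leq C'\varsigma^2e^{-\gamma'j},
\]
where $C'$ depends only on $G_0$ and $c$. If $\delta_0$ is small enough that $C'\delta_0\leq\frac12$, the induction closes and $|e_0|\leq\varsigma/2$.
\end{proof}

\section{Before the Ehrenfest time}\label{S:Before}
In the Hilbert--Schmidt norm, Egorov's theorem tolerates symbols that oscillate at scales almost as small as $h^{2/3}$. On $\R^d$ this is exploited in~\cite{GHZ24}. We need the following version on manifolds.

\begin{lem}\label{L:Step}
For smooth $f$ supported in a fixed compact subset of $T^*M\setminus0$ and $|t|\leq1$,
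\[
\|\sigma_t(\Op f)-\Op(f\circ g_t)\|_h\leq C\mathcal N(f),\qquad\mathcal N(f):=h\|f\|_{H^1}+h^2\|f\|_{H^3}.
\]
If the compact set lies over a chart, then $\Op(f)$ agrees with the cut-off Weyl quantisation in that chart up to the same error.
\end{lem}
\begin{proof}
Multiplying $\Opw(f)$ on the left or right by $\Opw(e^{i\zeta\cdot u})$ gives the operator with symbol
\begin{equation}\label{eq:Shift}
e^{i\zeta\cdot u}f(u\pm\tfrac h2\mathcal J\zeta),
\end{equation}
where $\mathcal J$ is the standard symplectic matrix. Expand $p\in C_c^\infty(\R^{2d})$, or $p\in C_c^\infty(\R^d)$, in a Fourier integral and apply Taylor's formula to $f$ in $L_2$. In the norm $\|\cdot\|_h$ we obtain
\begin{align*}
\Opw(p)\Opw(f)&=\Opw(pf)+O(h\|f\|_{H^1}),\\
\tfrac ih[\Opw(p),\Opw(f)]&=\Opw(\{p,f\})+O(h^2\|f\|_{H^3}).
\end{align*}
The first estimate also holds with the factors reversed, and for matrix-valued $p$.

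Let $\mathcal U_t$ be the unitary evolution generated by $h^{-1}\Opw(p_t+hp_t')$, where $p_t$ is real and scalar, $p_t'$ is Hermitian, and both are bounded in $C_c^\infty$. If $\phi_t$ is the Hamiltonian flow of $p_t$, the two estimates and Duhamel's formula give
\[
\mathcal U_t^*\Opw(f)\,\mathcal U_t=\Opw(f\circ\phi_t)+O(\mathcal N(f)).
\]
The first estimate lets us insert fixed microlocal cutoffs on both sides of $\Opw(f)$. We may therefore replace $\mathcal U_t$ by any uniformly bounded operator that agrees with it microlocally near the support of $f$. By a partition of unity, this support may be assumed small.

This applies to $e^{-it|D|}$ in a chart for small $t$, because $h|D|$ microlocally has Weyl symbol $|\xi|_g+hp'$ with $p'$ Hermitian. It also applies to a change of coordinates acting on half-densities. Locally such a change is an affine map, under which $\Opw$ is exactly covariant, composed with the time-one map of a time-dependent vector field $X_t$, for which we take $p_t=X_t\cdot\xi$. Changes of trivialisation are covered by the first estimate. Both claims follow after finitely many steps.
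\end{proof}

For the rest of this section and the next, let $G$ be a Pesin set with $\mu(G)\geq1-\eta$. We write $X\approx Y$ if $\limsup\|X-Y\|_h\leq C\sqrt\eta$, uniformly in the times involved, with $C$ independent of $G$ and $\eta$. Choose $k\in C_c^\infty(T^*U\setminus0)$ with $0\leq k\leq1$, equal to one near $G$, such that $\|k-1_G\|_{L_2}^2\leq\eta$. Then $\Op(k)\approx K$.

For a symbol $a$, put $f_t:=m_\varrho*(1_G\cdot a\circ g_t)$. By Lemma~\ref{L:Slow} with $v=0$, and because $m_\varrho*1_G\to1_G$ in $L_2$, we have
\begin{equation}\label{eq:Mollify}
|\partial^\alpha f_t|\leq C_\alpha\varrho^{-|\alpha|},\qquad\sup_{|t|\leq T}\|f_t-1_G\cdot a\circ g_t\|_{L_2}\to0.
\end{equation}

\begin{prop}\label{P:Egorov}
For every observable $A$, uniformly for $|t|\leq T$,
\[
\|\sigma_t(K)-K\|_h\to0,\qquad\|\sigma_t(A)K-\Op(1_\Omega\cdot a\circ g_t)\|_h\to0.
\]
In particular $\tau^Z_\lambda(\sigma_t(X))=\tau^Z_\lambda(X)+o(1)$ for uniformly bounded $X$.
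\end{prop}
\begin{proof}
Since $\kappa<\frac23$, we have $\mathcal N(f_t)=O(\lambda^{-\beta})$ for some $\beta>0$ depending only on $\kappa$. Composition with $g_{t'}$ increases $\mathcal N$ by a factor $O(e^{C_1|t'|})$, where by homogeneity the rate $C_1$ depends only on $M$. Iterating Lemma~\ref{L:Step} therefore gives $\beta'>0$, independent of $G$, such that
\[
\|\sigma_{t'}(\Op f_t)-\Op(f_t\circ g_{t'})\|_h\to0,\qquad|t|\leq T,\quad|t'|\leq\beta'\log\lambda.
\]
Put $F_t=1_\Omega\cdot a\circ g_t$. By~\eqref{eq:Mollify} and the invariance of $\Omega$ and of volume, $\sigma_{t'}(\Op F_t)\approx\Op F_{t+t'}$. Any time in $[-T,T]$ is reached in a number of such steps which is bounded independently of $\lambda$ and $\eta$. Letting $\eta\to0$, we find $\|\sigma_t(\Op F_0)-\Op F_t\|_h\to0$.

The case $a=1$ is the first claim. For the second, replace $\sigma_t(A)K$ by $\sigma_t(AK)$. Then use $\|AK-\Op F_0\|_h\to0$, which follows by approximating $1_\Omega$ in $L_2$ with smooth functions.
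\end{proof}

\begin{thm}\label{T:Before}
Let $s\chi<1$ and let $A_1,\dots,A_n$ be observables. Uniformly for $t_1,\dots,t_n\in[0,s\log\lambda]$,
\[
\tau^Z_\lambda\big(\sigma_{t_1}(A_1)\cdots\sigma_{t_n}(A_n)\big)=\int\prod_{i=1}^na_i\circ g_{t_i}\,d\mu+o(1).
\]
\end{thm}
\begin{proof}
Take $T=\frac s2\log\lambda$ and choose $c$ with $s(\chi+c)<1$, so that we can take $\kappa<\frac12$. By Proposition~\ref{P:Egorov} we may shift all times into $[-T,T]$. Let $X_i=\sigma_{t_i}(A_i)$, and let $f_i$ be the corresponding function in~\eqref{eq:Mollify}. These functions lie in the standard class $S_\kappa$, so the operators $\Op(f_i)$ are uniformly bounded and multiply like their symbols to leading order. Proposition~\ref{P:Egorov} gives $X_i\Op(k)\approx\Op(f_i)\approx\Op(k)\Op(f_i)$. Hence
\[
X_1\cdots X_nK\approx\Op(k)\Op(f_1)\cdots\Op(f_n)\approx\Op(f_1\cdots f_n).
\]
Pair this with $K\approx\Op(k)$, apply~\eqref{eq:Mollify}, and let $\eta\to0$.
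\end{proof}

\section{Local models}\label{S:Local}
When $s\chi>1$, the operators $\Op(f_i)$ need not be uniformly bounded, and they no longer multiply like their symbols. We now show that they can be replaced, box by box, with any bounded operators whose symbols are close in mean square.

For $z\in G$ we use the coordinates $u=z+L_z(x,y)$, and define the box $Q_z:=z+L_z[-\frac R2,\frac R2]^{2d}$. Given a real $\psi\in C_c^\infty(\R^{2d})$ with $\int\psi^2=1$, put
\[
\psi_z(u):=\psi\big(R^{-1}L_z^{-1}(u-z)\big),\qquad\Psi_z:=\Opw(\psi_z).
\]
The maps $L_z$ are uniformly continuous in $z$ and have determinant one. Hence $R^{-2d}\int_G\psi_z^2\,dz$ is at most $1+o(1)$, and by Lebesgue's density theorem it tends to $1_G$ in $L_1$. The same holds with $1_{Q_z}$ in place of $\psi_z^2$. For uniformly bounded functions $H=H_\lambda$, it follows that
\begin{equation}\label{eq:Density}
\int_G\avg_{Q_z}H\,d\mu(z)=\int_GH\,d\mu+o(1),
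\end{equation}
and likewise for averages with weight $\psi_z^2$. In particular, on average only a vanishing proportion of $Q_z$ lies outside $G$.

\begin{prop}\label{P:Local}
Let $X_i=\sigma_{t_i}(A_i)$ with $|t_i|\leq T$, for $i=1,\dots,n$. Suppose that $f_{i,z}\in C^\infty(\R^{2d})$ depend measurably on $z\in G$, that $|\partial^\alpha f_{i,z}|\leq C_\alpha\varrho^{-|\alpha|}$ and $\|\Opw(f_{i,z})\|\leq C_0$, and that
\[
\limsup\int_GR^{-2d}\big\|\psi_z\,(f_{i,z}-a_i\circ g_{t_i})\big\|_{L_2}^2\,d\mu(z)\leq C_0\eta.
\]
Then, writing $\#$ for the composition of Weyl symbols,
\[
\tau^Z_\lambda(X_1\cdots X_n)=\int_GR^{-2d}\int_{\R^{2d}}\psi_z^2\,(f_{1,z}\#\cdots\#f_{n,z})\,du\,d\mu(z)+O(\sqrt\eta)+o(1).
\]
The constant in $O(\sqrt\eta)$ depends on $C_0$ and the $A_i$, but not on $G$, $\psi$ or $\eta$.
\end{prop}
\begin{proof}
Multiplying $\Psi_z$ by $\Opw(k)$, or by a cutoff in $U$ equal to one near the projection of $G$, changes it by $O(h^\infty)$ in trace norm. We use such a cutoff to pass between $M$ and $\R^d$, and omit it from the notation.

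In rescaled coordinates, $\Psi_z$ is the quantisation of $\psi$ with Planck constant $h/R^2\to0$. Thus the rescaled symbol of $\Psi_z^2$ tends to $\psi^2$ in the Schwartz space, and
\begin{equation}\label{eq:TraceNorm}
h^dR^{-2d}\Tr\big|\Psi_z^2-\Opw(\psi_z^2)\big|\to0.
\end{equation}
Put $E:=R^{-2d}\int_G\Psi_z^2\,dz$. Its Weyl symbol lies in $S_{1/3}$, is bounded by $1+o(1)$, and tends to $1_G$ in $L_2$. Hence $E\approx K$, and for large $\lambda$ the norm of $E$ is at most a constant depending only on $d$.

For families $Y_z$, consider the norm whose square is $R^{-2d}\int_G\|Y_z\|_h^2\,dz$. Write $Y_z\sim Y_z'$ if the difference has norm $O(\sqrt\eta)+o(1)$. The family $\Psi_z$ has bounded norm, and for a single operator $Y$ the family $Y\Psi_z$ has norm at most $\|E\|^{1/2}\|Y\|_h$.

Suppose that $|\partial^\alpha f|\leq C_\alpha\varrho^{-|\alpha|}$. Expand $\psi$ in a Fourier integral, use~\eqref{eq:Shift}, and integrate by parts in the Fourier variable. For every $N$ this gives
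\begin{equation}\label{eq:Product}
|\psi_z\#f-\psi_zf|+|f\#\psi_z-\psi_zf|\leq C_N\,\frac h{R\varrho}\Big(1+\frac{|u-z|}R\Big)^{-N},
\end{equation}
and $h/(R\varrho)\to0$ because $\kappa<\frac23$. With $f_i$ as in~\eqref{eq:Mollify}, we now have
\[
X_i\Psi_z\sim X_i\Op(k)\Psi_z\sim\Opw(f_i)\Psi_z\sim\Opw(\psi_zf_i)\sim\Opw(\psi_zf_{i,z})\sim\Psi_z\Opw(f_{i,z}).
\]
The second step uses Proposition~\ref{P:Egorov} and Lemma~\ref{L:Step}. The third and fifth use~\eqref{eq:Product}. The fourth uses the hypothesis together with~\eqref{eq:Mollify} and~\eqref{eq:Density}.

Both $X_i$ and $\Opw(f_{i,z})$ are uniformly bounded, so this relation can be iterated. For $X=X_1\cdots X_n$ and $X_z=\Opw(f_{1,z})\cdots\Opw(f_{n,z})$ we get $X\Psi_z\sim\Psi_zX_z$. Pairing with the family $\Psi_z$ gives
\[
\langle XE,\Op(k)\rangle_h=R^{-2d}\int_G\langle X_z,\Psi_z^2\rangle_h\,dz+O(\sqrt\eta)+o(1).
\]
On the left, $E\approx K\approx\Op(k)$. On the right, apply~\eqref{eq:TraceNorm} and the formula for the trace of a product of two Weyl operators.
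\end{proof}

\begin{rem}\label{R:Dilate}
The proofs so far are uniform for $h\in[\lambda^{-1},2\lambda^{-1}]$, with $T$, $\varrho$ and $R$ unchanged. Replacing $h$ by $\theta h$ in the definition of $K$ amounts to dilating $\Omega$ by $\theta^{-1}$. For $1\leq\theta\leq1+\eta$ this changes $\tau^Z_\lambda(X)$ by $O(\sqrt\eta\,\|X\|)$. In Proposition~\ref{P:Local} we may therefore compute $\#$ with $h=\theta/\lambda$ and average over $\theta\in[1,1+\eta]$. This averaging will remove accidental resonances.
\end{rem}

\section{Averages along unstable manifolds}\label{S:Leaves}
The next lemma identifies the part of $b\circ g_T$ that survives averaging at scale $e^{-\gamma T}$. Its first half adapts Coud\`ene's version of the Hopf argument~\cite{Cou07}.

\begin{lem}\label{L:Leaves}
Let $b\in C^\infty(S^*M)$, let $G$ be a Pesin set, and put $r=e^{-\gamma T}$ with $\gamma>0$.
\begin{enumerate}
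\item We have $\limsup\int_G|m_r*(b\circ g_T)|^2\,d\mu\leq\|\Pi_\gamma b\|^2$.
\item If the exponents are constant on $Z$ and $\frac12(\chi+\chi'+c)<\gamma<\chi$, then
\[
\int_G\big|m_r*(b\circ g_T)-(\Pi b)\circ g_T\big|^2\,d\mu\to0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$: Let $\phi_T$ be uniformly bounded functions on $S^*M$ with Lipschitz constants $O(e^{\gamma T})$. If $z'\in W_\gamma(z)$, then $\phi_T(g_{-T}z)-\phi_T(g_{-T}z')\to0$. By the Banach--Saks theorem, any weak limit point of $\phi_T\circ g_{-T}$ in $L_2(Z)$ is an almost everywhere limit of Ces\`aro means of a subsequence. It therefore lies in the range of $\Pi_\gamma$. Consequently $b_0:=1_Z(b-\Pi_\gamma b)$ satisfies $\langle b_0\circ g_T,\phi_T\rangle\to0$.

Put $H=k\cdot b_0\circ g_T$. Then $\|m_r*H\|_{L_2}^2=\langle b_0\circ g_T,\,k\cdot(m_r*m_r*H)\rangle$. After integrating out the radial variable, this is a pairing of the type just considered, so it tends to zero. Since also $m_r*1_{G^c}\to0$ in $L_2(G)$, we obtain
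\begin{equation}\label{eq:Reduce}
m_r*(b\circ g_T)-m_r*\big(1_G\cdot(\Pi_\gamma b)\circ g_T\big)\to0\quad\text{in }L_2(G).
\end{equation}
The claim follows because convolution with $m_r$ is a contraction.

$(2)$: Let $n$ be the dimension of the leaves $W_\gamma$. By Theorem~\ref{T:Pesin}, there are compact sets $G'\subseteq G$, of measure arbitrarily close to $\mu(G)$, with two properties. First, the partition element through each $u\in G'$ contains a graph of uniform size and bounded slope over the fastest Oseledets space, with values in $V_{\chi'}(u)$. Second, the densities of the conditional measures are bounded above and below on $G'$.

Choose $u\in G'$ at random according to $\mu$, and independently choose $w$ with density $m_r$. By~\eqref{eq:Reduce}, it suffices to show that $\Pi b(g_T(u+w))-\Pi b(g_Tu)\to0$ in probability.

Let $u'$ be the point of the graph through $u$ for which $u'-(u+w)\in V_{\chi'}(u)$. This difference has length $O(r)$, and $r\leq\varrho^{1/2}e^{-\chi'T/2}$. By the density theorem, in $\R^{2d}$ and on the leaves, both $u+w$ and $u'$ lie in $G'$ with probability tending to one. On this event Lemma~\ref{L:Slow} gives
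\begin{equation}\label{eq:Close}
\dist\big(g_Tu',g_T(u+w)\big)\to0.
\end{equation}

On the same event, the laws of $u$, $u+w$ and $u'$ are bounded by $C\mu$, with $C$ independent of $r$. This is clear for the first two. Given $u$, the point $u'$ has density $O(r^{-n})$ with respect to leaf volume and lies within leaf distance $O(r)$ of $u$. The bound for $u'$ then follows from Fubini's theorem on each partition element.

By Lusin's theorem, there are compact sets of measure arbitrarily close to one on which $\Pi b$ is continuous and constant on leaves. Since $g_T$ preserves $\mu$, the images of all three points lie in such a set with probability arbitrarily close to one. In that case $\Pi b(g_Tu)=\Pi b(g_Tu')$, and~\eqref{eq:Close} completes the proof.
\end{proof}

\section{After the Ehrenfest time}\label{S:After}
In this section $1<s\chi<\frac43$ and $t=2T$, so that $t/\log\lambda\to s$ and $\lambda=e^{(2/s+o(1))T}$. For an observable $B$ and a partition $(A_j)_{j=1}^J$, we study
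\[
\mathcal C_\lambda:=\sum_j\tau^Z_\lambda\big(|[A_j,\sigma_t(B)]|^2\big)=\sum_j\tau^Z_\lambda\big(|[\sigma_{-T}(A_j),\sigma_T(B)]|^2\big)+o(1).
\]

Write $a=(a_1,\dots,a_J)$, and let $G$ be a Pesin set with $\mu(G)\geq1-\eta$. For $z\in G$, restrict the functions
\[
x\mapsto b\big(g_T(z+L_z(x,0))\big),\qquad y\mapsto a\big(g_{-T}(z+L_z(0,y))\big)
\]
to $[-\frac R2,\frac R2)^d$, extend them periodically, and mollify them at scale $\varrho$ with a nonnegative kernel. Call the results $\beta_z(x)$ and $\alpha_z(y)$, and regard them also as functions of $u=z+L_z(x,y)$.

Lemma~\ref{L:Slow} with $\gamma=0$ shows that $\beta_z(u)-b(g_Tu)$ and $\alpha_z(u)-a(g_{-T}u)$ tend to zero uniformly for $u\in G\cap Q_z$, outside a boundary layer of width $O(\varrho)=o(R)$. By~\eqref{eq:Density},
\begin{equation}\label{eq:Models}
\int_G\avg_{Q_z}\big(|\beta_z-b\circ g_T|^2+|\alpha_z-a\circ g_{-T}|^2\big)\,d\mu(z)\to0.
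\end{equation}
After a metaplectic transformation, the quantisations of $\beta_z$ and $\alpha_z$ are a multiplication operator and a Fourier multiplier. They are therefore bounded by $\|b\|_\infty$ and $1$. Being periodic, they belong to a noncommutative torus, in which
\[
[\alpha_z(-ih\partial),\beta_z(x)]=\sum_{q\in\frac{2\pi}R\Z^d}\widehat\beta_z(q)\,e^{iq\cdot x}\big(\alpha_z(-ih\partial+hq)-\alpha_z(-ih\partial)\big).
\]

Choose $\psi$ so that $\sum_{n\in\Z^{2d}}\psi(\cdot-n)^2=1$ and $\psi^2$ has mass at most $\eta$ outside $[-\frac12,\frac12]^{2d}$. Proposition~\ref{P:Local} then applies, and its inner integral is the mean of a periodic symbol, which is the trace of the noncommutative torus. With Remark~\ref{R:Dilate} we obtain
\begin{equation}\label{eq:Formula}
\mathcal C_\lambda=\int I(z,q)\,d\nu(z,q)+O(\sqrt\eta)+o(1).
\end{equation}
Here $\nu$ is the measure $|\widehat\beta_z(q)|^2\,d\mu(z)$ on $G\times\frac{2\pi}R\Z^d$, and
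\[
I(z,q):=\avg_{1\leq\theta\leq1+\eta}\ \avg_y\big|\alpha_z(y+\theta q/\lambda)-\alpha_z(y)\big|^2.
\]
The vector $\alpha_z$ has nonnegative entries and length at most one, so $0\leq I\leq2$. It remains to locate the mass of $\nu$.

\begin{lem}\label{L:Frequencies}
The measure $\nu$ has total mass $\|b\|^2+O(\eta)+o(1)$, and its marginal on $G$ is at most $\|b\|_\infty^2\,\mu$. It also has the following properties.
\begin{enumerate}
\item If $\kappa'>\kappa$, then $\nu(|q|>\lambda^{\kappa'})\to0$.
\item If $\gamma>\frac2{3s}$ and $\gamma_1<\gamma$, then $\limsup\nu(|q|\leq e^{\gamma_1T})\leq\|\Pi_\gamma b\|^2$.
\item If $\gamma>\frac2{3s}$ is as in Lemma~\ref{L:Leaves}(2) and $\gamma_2>\gamma$, then $\liminf\nu(|q|\leq e^{\gamma_2T})\geq\|\Pi b\|^2-O(\eta)$.
\item Let $\gamma_0>\chi/2$ and $2\gamma_1>\chi+\gamma_0+c$. Let $q^{\rm slow}$ be obtained from $q$ by setting to zero the coordinates with $\chi_i(z)>\gamma_0$. Then $\nu(|q^{\rm slow}|>\frac12e^{\gamma_1T})\to0$.
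\end{enumerate}
\end{lem}
\begin{proof}
The opening statements follow from Parseval's identity, \eqref{eq:Models} and~\eqref{eq:Density}.

$(1)$: The Fourier transform of the mollifier decays rapidly, and $\varrho\lambda^{\kappa'}\to\infty$.

$(2)$ and $(3)$: The condition $\gamma>\frac2{3s}$ ensures that $r=e^{-\gamma T}$ is $o(R)$. Convolution with $m_r$ multiplies $\widehat\beta_z(q)$ by a factor $\omega(z,q)$ of modulus at most one. Uniformly in $z$, this factor tends to one as $r|q|\to0$ and to zero as $r|q|\to\infty$. By~\eqref{eq:Models} and~\eqref{eq:Density},
\[
\int|\omega|^2\,d\nu=\int_G\avg_{Q_z}|m_r*\beta_z|^2\,d\mu(z)=\int_G|m_r*(b\circ g_T)|^2\,d\mu+o(1).
\]
Both claims now follow from Lemma~\ref{L:Leaves}.

$(4)$: Put $r_0=\varrho^{1/2}e^{-\gamma_0T/2}$. Then $r_0\leq e^{-3\chi T/4}=o(R)$, while $r_0e^{\gamma_1T}\to\infty$. For $x$ in the unit ball of $\R^d$, the vector $v=r_0L_z(x^{\rm slow},0)$ lies in $V_{\gamma_0}(z)$. By Lemma~\ref{L:Slow}, \eqref{eq:Density} and~\eqref{eq:Models},
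\[
\int\big|e^{ir_0q^{\rm slow}\cdot x}-1\big|^2\,d\nu=\int_G\avg_{u\in Q_z}|\beta_z(u+v)-\beta_z(u)|^2\,d\mu(z)\to0.
\]
After averaging over $x$, the integrand on the left is at least one whenever $r_0|q^{\rm slow}|$ is large enough.
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{T:After}
Let $1<s\chi<\frac43$, let $t/\log\lambda\to s$, and let $B$ be an observable.
\begin{enumerate}
\item Let $\frac13(\chi+\frac2s)<\gamma<\chi$. For every $\eta_0>0$ there is $\delta>0$ such that all partitions of mesh $\delta$ satisfy
\[
\liminf_{\lambda\to\infty}\mathcal C_\lambda\geq2\|b-\Pi_\gamma b\|^2-\eta_0.
\]
\item Every partition satisfies $\limsup\mathcal C_\lambda\leq2\|b-\int b\,d\mu\|^2$. If the exponents are constant on $Z$ and $s<4/(3\chi+\chi')$, then every partition satisfies
\[
\limsup_{\lambda\to\infty}\mathcal C_\lambda\leq2\|b-\Pi b\|^2.
\]
\end{enumerate}
\end{thm}
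\begin{proof}
$(1)$: Choose $\gamma_1$ with $\frac13(\chi+\frac2s)<\gamma_1<\gamma$, and note that $\gamma_1>\frac56\chi>\frac2{3s}$. Taking $\gamma_0$ slightly below $2\gamma_1-\chi$ and then $c$ small, we can arrange that
\begin{equation}\label{eq:Parameters}
2\gamma_1>\chi+\gamma_0+c,\qquad\gamma_0-c\geq\tfrac\chi2+c,\qquad\gamma_0+\gamma_1-c>\tfrac2s.
\end{equation}
Fix a Pesin set $G_0$, and let $\delta_0$ be given by Lemma~\ref{L:Fast} for $G_0$ and the rate $\gamma_0-c$. Next fix a partition of mesh $\delta<\delta_0/32$. Only then choose $\eta$ and $G$. This order matters, because the constant in~\eqref{eq:Formula} depends on the partition.

Fix $\kappa'\in(\kappa,\frac23)$, and call $(z,q)$ \emph{fast} if $e^{\gamma_1T}<|q|\leq\lambda^{\kappa'}$ and $|q^{\rm slow}|\leq\frac12|q|$. By Lemma~\ref{L:Frequencies}, the fast pairs have mass at least
\begin{equation}\label{eq:FastMass}
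\|b-\Pi_\gamma b\|^2-O(\eta)-o(1).
\end{equation}
Take a fast pair and put $Y=L_z(0,q/\lambda)$, so that $|Y|=o(R)$. Some coordinate with $\chi_i(z)>\gamma_0$ satisfies $|q_i|\geq|q|/(2\sqrt d)$. If $u\in G$ lies within $O(R)$ of $z$, then by uniform continuity the $y_i$-coordinate of $L_u^{-1}Y$ is comparable to $|Y|$, and $\chi_i(u)>\gamma_0-\eps$. By~\eqref{eq:Oseledets} and~\eqref{eq:Parameters}, it follows that
\begin{equation}\label{eq:Stretch}
|Dg_{-T}(u)Y|\geq e^{(\gamma_0-c)T}|Y|\to\infty,
\end{equation}
uniformly over all such $z$, $q$ and $u$.

We now show that a segment in direction $Y$ is rarely mapped back near its starting point. For $u\in Q_z$, consider the compact set
\[
\Theta:=\big\{\theta\in[1,1+\eta]\;:\;u+\theta Y\in G\cap g_TG_0,\ \ \dist\big(g_{-T}(u+\theta Y),g_{-T}u\big)\leq2\delta\big\}.
\]
Let $\theta\in\Theta$ and $\Lambda_\theta=|Dg_{-T}(u+\theta Y)Y|$. If $\theta'\in\Theta$ and $|\theta'-\theta|\leq\delta_0/\Lambda_\theta$, then~\eqref{eq:Stretch} and Lemma~\ref{L:Fast} give $\frac12\Lambda_\theta|\theta'-\theta|\leq4\delta$. Hence $\Theta$ fills at most a proportion $8\delta/\delta_0$ of the interval of radius $\delta_0/\Lambda_\theta$ about $\theta$. These intervals have length $o(1)$, and finitely many of them cover $\Theta$ with overlap at most two. Thus
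\[
|\Theta|\leq16\,\frac\delta{\delta_0}\,(\eta+o(1)).
\]

Suppose that $u+\theta Y\in G\cap g_TG_0$ but $\theta\notin\Theta$. The radial coordinates of $g_{-T}(u+\theta Y)$ and $g_{-T}u$ differ by $o(1)$, so their projections to $S^*M$ are more than $\delta$ apart. The values of $a$ at these points are then orthogonal unit vectors, and their difference has squared length $2$.

Let $p(z)$ be the proportion of $Q_z$ outside $G\cap g_TG_0$. Translation by $\theta Y$ changes the uniform measure on $Q_z$ by $o(1)$ in total variation. Using~\eqref{eq:Models} to return from $a\circ g_{-T}$ to $\alpha_z$, we conclude that all fast pairs satisfy
\[
I(z,q)\geq2-32\frac\delta{\delta_0}-2p(z)-e(z),
\]
where $e(z)\geq0$ does not depend on $q$ and $\int_Ge\,d\mu\to0$. Moreover $\int_Gp\,d\mu\leq1-\mu(G_0)+o(1)$ by~\eqref{eq:Density}. Insert these estimates and~\eqref{eq:FastMass} into~\eqref{eq:Formula}, and let first $\lambda\to\infty$ and then $\eta\to0$. The result is
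\[
\liminf\mathcal C_\lambda\geq\Big(2-32\frac\delta{\delta_0}\Big)\|b-\Pi_\gamma b\|^2-2\|b\|_\infty^2\big(1-\mu(G_0)\big).
\]
Taking $\mu(G_0)$ close to one, and then $\delta$ small, proves $(1)$.

$(2)$: Subtracting a scalar from $B$ does not change $\mathcal C_\lambda$. The first bound therefore follows from~\eqref{eq:Formula} and $I\leq2$. For the second, the assumption on $s$ allows us to choose $c$, $\gamma$ and $\gamma_2$ with
\[
\max\Big\{\frac{\chi+\chi'+c}2,\frac2{3s}\Big\}<\gamma<\gamma_2<\frac2s-\chi-c.
\]
The function $\alpha_z$ has Lipschitz constant $O(\varrho^{-1})$, so $I(z,q)\to0$ uniformly for $|q|\leq e^{\gamma_2T}$. By Lemma~\ref{L:Frequencies}(3), the remaining pairs have mass at most $\|b-\Pi b\|^2+O(\eta)+o(1)$. Use $I\leq2$ for these, and let $\eta\to0$.
\end{proof}

When the exponents are constant, we can take $\gamma>\chi'$ in the first part. The two parts together then give~\eqref{eq:exact}. Let $s_E(Z)$ be defined like $s_E$, with $\tau^Z_\lambda$ in place of $\tau_\lambda$.

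\begin{cor}\label{C:Ehrenfest}
For every closed Riemannian manifold and every invariant set $Z\subseteq S^*M$ of positive Liouville measure,
\[
s_E(Z)=\Big(\esssup_{z\in Z}\chi_1(z)\Big)^{-1}\in(0,\infty].
\]
In particular, $s_E$ is finite if and only if the geodesic flow has positive Liouville entropy.
\end{cor}
\begin{proof}
Theorem~\ref{T:Before} gives $s_E(Z)\geq1/\chi$. Suppose that $1<s\chi<\frac43$, and take $\gamma$ as in Theorem~\ref{T:After}(1). Since $\Pi_\gamma$ is not the identity, there is a smooth $b$ with $\Pi_\gamma b\neq b$. For a sufficiently fine partition we then have $\liminf\mathcal C_\lambda>0$, so at least one of its finitely many terms does not tend to zero. Hence $s_E(Z)\leq s$. The last claim follows from Pesin's formula, by which the entropy is the Liouville average of $\sum_i\chi_i$~\cite{Pes77}.
\end{proof}

\begin{ex}
In each of the following cases there is an interval of values of $s$ for which $\mathcal C_\lambda$ tends to the largest possible value $2\|b-\int b\,d\mu\|^2$, for every $B$, as first $\lambda\to\infty$ and then $\delta\to0$.
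\begin{enumerate}
\item $M$ is any surface, and $Z$ is an ergodic component of positive measure with $\chi>0$. Here every $s$ with $1<s\chi<\frac43$ is allowed.
\item $M$ has any dimension and sectional curvature in $[-\varkappa^2,-1]$ with $\varkappa<\frac65$, and $Z=S^*M$. Here $s\chi$ is taken close to $\frac43$.
\item $M$ is locally symmetric of negative curvature, and $Z=S^*M$. Again every $s$ with $1<s\chi<\frac43$ is allowed.
\end{enumerate}
\end{ex}
\begin{proof}
$(1)$ and $(2)$: The flow is ergodic on $Z$, and we can choose $\gamma<\chi_{d-1}$ in Theorem~\ref{T:After}(1). In the second case this is because the positive exponents lie in $[1,\varkappa]$, while $\frac13(\chi+\frac2s)\to\frac56\chi$ as $s\chi\to\frac43$. The leaves $W_\gamma$ are then the full unstable manifolds, so the range of $\Pi_\gamma$ is the Pinsker factor~\cite[Part~I, Theorem~B]{LY85}. This factor is trivial, because a contact flow is Bernoulli on each ergodic component with nonzero transverse exponents~\cite{Kat94}.

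$(3)$: The fastest leaves are projections of orbits of a nontrivial unipotent subgroup, which acts ergodically by Moore's theorem~\cite{Moo66}.
\end{proof}

We do not know whether the range of $\Pi$ consists of the constants on every negatively curved manifold. Neither~\eqref{eq:main} nor~\eqref{eq:exact} depends on the answer.

\section{Szeg\H{o} limit theorem at the Ehrenfest time}\label{S:Szego}
Let $M=\Gamma\backslash\mathbb H^d$ be a closed oriented hyperbolic manifold and $Z=S^*M$, so that $\chi=1$. Let $F=\Gamma\backslash SO_0(d,1)$ be the frame bundle, with projection $\pi:F\to S^*M$. The frame flow is right multiplication by a one-parameter group $\mathsf a_t$. The horospherical subgroups $\mathsf n^\pm:\R^{d-1}\to SO_0(d,1)$ satisfy
\[
\mathsf n^\pm(x)\,\mathsf a_t=\mathsf a_t\,\mathsf n^\pm(e^{\pm t}x).
\]
We parametrise them so that their generators project to vectors $U_i^\pm$ with $(dx\wedge d\xi)(U_i^+,U_j^-)=\delta_{ij}$. For $\Phi\in C(F\times F)$ and $p,p'\in F$, put
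\[
\Phi_{p,p'}(x,y):=\Phi\big(p\,\mathsf n^+(x),\,p'\mathsf n^-(y)\big),\qquad x,y\in\R^{d-1}.
\]

\begin{defn}[\cite{Rie93}]
Let $\#_\theta$ be the composition of Weyl symbols with Planck constant $\theta>0$. On the smooth vectors for the action of $\R^{2(d-1)}$ on $C(F\times F)$, the Rieffel product is determined by
\[
(\Phi\times_\theta\Phi')_{p,p'}=\Phi_{p,p'}\,\#_\theta\,\Phi'_{p,p'}.
\]
The $C^*$-algebra $C(F\times F)_\theta$ is the completion in the norm $\sup_{p,p'}\|\Opw_\theta(\Phi_{p,p'})\|$.
\end{defn}

Integration against the Haar probability measure of $F\times F$ extends to a state $\phi_\theta$ on $C(F\times F)_\theta$. Indeed, it is the average over $(p,p')$ of the expectation of $\Opw_\theta(\Phi_{p,p'})$ in a fixed Gaussian vector. For symbols $a$ and $b$, put $\mathbf a(p,p'):=a(\pi p')$ and $\mathbf b(p,p'):=b(\pi p)$.

\begin{thm}\label{T:Szego}
Let $\theta>0$ and $t=\log(\theta\lambda)$. For all observables $A_i$ and $B_i$,
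\begin{equation}\label{eq:Moments}
\lim_{\lambda\to\infty}\tau_\lambda\big(A_1\sigma_t(B_1)\cdots A_n\sigma_t(B_n)\big)=d\int_0^1\phi_{\theta/r}(\mathbf a_1\mathbf b_1\cdots\mathbf a_n\mathbf b_n)\,r^{d-1}\,dr,
\end{equation}
where the product is taken in $C(F\times F)_{\theta/r}$. If $A$ and $B$ are self-adjoint observables and $f\in C(\R)$ satisfies $f(0)=0$, then
\begin{equation}\label{eq:Szego}
\lim_{\lambda\to\infty}\frac{\Tr f\big(P_\lambda(A+\sigma_t(B))P_\lambda\big)}{\Tr(P_\lambda)}=d\int_0^1\phi_{\theta/r}\big(f(\mathbf a+\mathbf b)\big)\,r^{d-1}\,dr,
\end{equation}
where the functional calculus is that of $C(F\times F)_{\theta/r}$.
\end{thm}
\begin{proof}
Take $s=1$ and $T=t/2$ in Notation~\ref{N:Scales}, and shift the times to $\pm T$. Write $z\in\Omega$ as $(\pi p,r)$. Choose a compact set $G\subseteq\Omega\cap T^*U$ with $\mu(G)\geq1-\eta$ on which the frame $p$ can be chosen continuously.

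Dilation by $r$ multiplies the symplectic form by $r$. We can therefore let $L_z$ send the first $d-1$ pairs of coordinate vectors to $r^{-1/2}U_i^\pm$, and the last pair to multiples of the flow and radial directions. This makes $G$ a Pesin set. Writing $x',y'$ for the first $d-1$ coordinates of $x,y$, define
\[
\beta_{i,z}(x):=b_i\big(\pi(p\,\mathsf a_T\,\mathsf n^+(r^{-1/2}e^Tx'))\big),\qquad\alpha_{i,z}(y):=a_i\big(\pi(p\,\mathsf a_{-T}\,\mathsf n^-(r^{-1/2}e^Ty'))\big).
\]

The first function is the value of $b_i\circ g_T$ at the point $(\pi(p\,\mathsf n^+(r^{-1/2}x')),r)$. For $u=z+L_z(x,y)$ in the support of $\psi_z$, this point has the form $u+v+w$, with $v\in V_0(z)$, $|v|=O(R)$ and $|w|=O(R^2)$. By Lemma~\ref{L:Slow}, $\beta_{i,z}(u)-b_i(g_Tu)\to0$ uniformly for such $u\in G$. The same argument applies to $\alpha_{i,z}$. Each model depends on only one of $x$ and $y$, so its quantisation is bounded. In view of~\eqref{eq:Density}, Proposition~\ref{P:Local} applies.

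Rescaling $x'$ and $y'$ by $r^{-1/2}e^T$ changes the Planck constant from $1/\lambda$ to $e^{2T}/(r\lambda)=\theta/r$. Let $\Phi^r$ be the product $\mathbf a_1\mathbf b_1\cdots\mathbf a_n\mathbf b_n$ in $C(F\times F)_{\theta/r}$. It is a continuous function on $F\times F$ which depends continuously on $r$, and
\[
\alpha_{1,z}\#\beta_{1,z}\#\cdots\#\alpha_{n,z}\#\beta_{n,z}=\Phi^r_{p\mathsf a_T,\,p\mathsf a_{-T}}\big(r^{-1/2}e^Tx',\,r^{-1/2}e^Ty'\big).
\]
The inner integral in Proposition~\ref{P:Local} is thus an average of $\Phi^r$ over an orbit of $\R^{2(d-1)}$, against a fixed probability density dilated by $r^{-1/2}e^TR\to\infty$. Each horospherical action on $F$ is uniquely ergodic~\cite{Vee77}, and hence so is the action of the product group on $F\times F$. These averages therefore converge to $\phi_{\theta/r}(\Phi^r)$, uniformly for $z\in G$. The radial marginal of $\mu$ has density $d\,r^{d-1}$, so letting $\eta\to0$ proves~\eqref{eq:Moments}.

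By Widom's lemma (\cite{Wid79}, see also~\cite[Section~3]{HM24}), every observable satisfies
\[
\|P_\lambda B(1-P_\lambda)\|_{HS}^2=o(\Tr P_\lambda).
\]
The left-hand side is unchanged if $B$ is replaced by $\sigma_t(B)$. For $X=A+\sigma_t(B)$ and $n\geq1$, it follows that $\Tr((P_\lambda XP_\lambda)^n)=\Tr(P_\lambda X^nP_\lambda)+o(\Tr P_\lambda)$. Equation~\eqref{eq:Moments} now gives~\eqref{eq:Szego} for polynomials. All operators involved are uniformly bounded, so the Weierstrass approximation theorem gives the general case.
\end{proof}

\end{document}
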